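\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\title{A Direct Proof of the Linearization of Nonlinear PDEs\\
Through Conservation Law Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the criterion of Anco, Bluman and Wolf for mapping a nonlinear PDE system invertibly to a linear one. The conservation law multipliers force the Fr\'echet derivative of the system to factor through the target operator, and one integration of the other factor gives the mapping. The earlier proof started from an identity that already contained the mapping. Examples show which nondegeneracy hypotheses the original statement lacks.
\end{abstract}

\section{Introduction}

Kumei and Bluman \cite{KB} showed how the symmetries of a nonlinear partial differential equation (PDE) reveal that it is a linear equation written in other variables. Bluman and Doran-Wu \cite{BD} observed that conservation law multipliers also detect this, since the multipliers of a linear system include all solutions of its adjoint (see also \cite{B}). Wolf \cite{W} made this into an algorithm for mappings that fix the independent variables. The general criterion was stated by Anco, Bluman and Wolf \cite[Theorems 3.1 and 3.2]{ABW}. A linearizable system has a family of multipliers parametrized by the solutions of a linear system. Conversely, such a family yields an invertible mapping to the adjoint of that linear system.

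The substance of the converse is the existence of the new dependent variables $W(x,u)$. The argument in \cite{ABW} passes to an augmented system and works with a conservation law identity in which $W$ already appears. That identity is taken from a proposition which assumes that the mapping exists. Hydon and King \cite[Theorem 3.1]{HK}, building on \cite{HM}, obtain an identity of this kind by attaching Lagrange multipliers to a complete set of linear constraints. In their result $W$ may involve derivatives of any order, and invertibility is not addressed.

In this paper $W$ is constructed directly, by linear algebra at a point and the fundamental theorem of calculus. The construction uses no augmented system, no formulas for fluxes and no Lagrange multipliers. It also proves that $W$ is free of derivatives and that the mapping is invertible.

With the multipliers as its only hypothesis, \cite[Theorem 3.2]{ABW} is false (section~4.4), so it cannot be proved in that literal form. We treat both ways of reading it.
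\begin{itemize}
\item Suppose the conservation law identity is a hypothesis, as it in effect is in the printed proof. Theorem~\ref{T2} then gives the linearization for any numbers of equations and unknowns, with no solvability assumption. Only the claim of invertibility needs a proviso.
\item Suppose only the multipliers are given. Theorem~\ref{T3}, the main result, then gives the entire conclusion near a solution, provided that the linear system is locally solvable and the nonlinear system has a non-characteristic direction. None of these three provisos can be omitted.
\end{itemize}

We first fix notation. All functions are smooth and all statements are local. Let ${\bf R}\{x,u\}$ be the system
\begin{equation}\label{R}
G[u]=G(x,u,\partial_xu,\dots,\partial_x^ku)=0,\qquad k\ge1,
\end{equation}
of $M$ equations for $u=(u^1,\dots,u^m)$ as functions of $x=(x_1,\dots,x_n)$. The letters $U,V,Y$ denote arbitrary functions. A \emph{multiplier} is a vector $\Lambda[U]$ for which $\Lambda\cdot G[U]$ is a total divergence identically in $U$.

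The criterion involves three pieces of data:
\begin{itemize}
\item functions $X=(X_1(x,u),\dots,X_n(x,u))$ with $J[U]=\det(DX_i/Dx_j)\ne0$, so that $z=X$ gives coordinates on the graph of $U$;
\item an invertible $M\times M$ matrix $Q[U]$ of order at most $k$ (order one in \cite{ABW});
\item an $m\times M$ linear differential operator $\tilde L$ in $z$ of order $k$, with adjoint $L=\tilde L^*$.
\end{itemize}
The multipliers in question are
\begin{equation}\label{mult}
\Lambda=J\,Q^Tv(X),\qquad v\ \text{any local solution of }\ \tilde Lv=0,
\end{equation}
and the target ${\bf S}\{z,w\}$ is the system $Lw=0$.

Two standard facts will be used. First, integration by parts shows that
\begin{equation}\label{lag}
V\cdot LW-W\cdot\tilde LV\quad\text{is a divergence in }z.
\end{equation}
Second (cf.\ \cite{BTA}),
\begin{equation}\label{div}
f\ \text{is a divergence in }z\iff Jf\ \text{is a divergence in }x.
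\end{equation}
Indeed, each side says that $f\,dz=Jf\,dx$ is the exterior derivative, along the graph, of an $(n-1)$-form whose coefficients are differential functions.

Section two gives brief proofs of what is established in \cite{ABW}. Section three constructs the mapping from the multipliers alone and lists the resulting computational steps. Section four contains examples and counterexamples, and section five some final comments.

\section{Use of a Conservation Law Identity to Construct Linearizations}

As in \cite{ABW}, a transformation $z=X(x,u)$, $w=W(x,u)$ is said to \emph{map} ${\bf R}\{x,u\}$ to ${\bf S}\{z,w\}$ if
\begin{equation}\label{map}
Q[U]\,G[U]=LW\quad\text{for all }U,
\end{equation}
with $Q$ invertible. Then $u$ solves \eqref{R} exactly when $w$ solves $Lw=0$.

This agrees with the geometric meaning of a mapping. Suppose both systems have maximal rank on the space of $k$-jets, and an invertible point transformation carries the set $G=0$ onto the set $Lw=0$. Take the components of $G$ as $M$ of the coordinates on the jet space. Taylor's formula in these coordinates gives \eqref{map}, and comparing differentials on $G=0$ gives $\det Q\neq0$.

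\begin{theorem}[Necessary conditions]\label{T1}
If an invertible point transformation maps ${\bf R}\{x,u\}$ to $Lw=0$, then ${\bf R}\{x,u\}$ has the multipliers \eqref{mult}, with $\tilde L=L^*$ and with $X$ and $Q$ as in \eqref{map}.
\end{theorem}

\begin{proof}
We have $\Lambda\cdot G=J\,v\cdot LW$, which is a divergence by \eqref{lag} and \eqref{div}.
\end{proof}

\begin{theorem}[Sufficient conditions, given the identity]\label{T2}
Let $m$ and $M$ be arbitrary. A function $W(x,u)$ satisfies \eqref{map} if and only if
\begin{equation}\label{aug}
J\,\bigl(V\cdot QG-W\cdot\tilde LV\bigr)\quad\text{is a divergence in $x$, identically in $U$ and $V$.}
\end{equation}
In that case $(x,u)\mapsto(X,W)$ is locally invertible on a dense open set, unless the system has a redundant unknown. By this we mean that on some open set there are coordinates $(z,y)$, with $z=X$, in which $QG$ does not involve $y^m$.
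\end{theorem}

\begin{proof}
By \eqref{lag} and \eqref{div}, condition \eqref{aug} says that $V\cdot(QG-LW)$ is a divergence in $z$. This is clear if \eqref{map} holds. Conversely, fix $U$, take $V$ with compact support, subtract the identity for $V=0$, and integrate. Then $\int V\cdot(QG-LW)\,dz=0$ for all such $V$, which is \eqref{map}.

If the Jacobian of $(X,W)$ vanishes on an open set, the rank theorem gives coordinates $(z,y)$ on a smaller one in which $W$, and hence $QG=LW$, does not involve $y^m$.
\end{proof}

These are known arguments in shortened form. The first goes back to \cite{BD}. The use of a test function in the second is suggested, for $X=x$, in a footnote of \cite{W}.

A word is needed on the order of $Q$. It is one if $k=1$. It can also be taken to be one if $k\ge2$ and $G$ is affine in the $k$th derivatives, with a coefficient matrix $A(x,U,\partial_xU)$ of rank $M$. For then $LW$ is affine in them too, with a matrix $A_1(x,U,\partial_xU)$. Put $Q=A_1A^+$, where $A^+$ is a right inverse of $A$. The difference $LW-QG$ vanishes on $G=0$ and is constant along the range of $A^+$, so it is zero. In general order $k$ must be allowed. For example, $e^{u_{xx}}(u_t-u_{xx})=0$ has no nonzero multiplier of order one, since the coefficient of $U_{xxxx}$ in the determining equation is $\Lambda e^{U_{xx}}(U_t-U_{xx}-2)$.

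\section{Use of the Multipliers Alone to Construct Linearizations}

We now drop the assumption that $W$ is known. Nothing from section two is used in the proofs below.

\subsection{Sufficient Linearization Conditions}

Let $\bar u(x)$ be a solution of \eqref{R} near $x_0$, along which $J$ and $\det Q$ are nonzero. The functions
\begin{equation}\label{coord}
z=X(x,u),\qquad y=u-\bar u(x)
\end{equation}
are coordinates near $(x_0,\bar u(x_0))$, because on $y=0$ the Jacobian of $x\mapsto z$ is $J[\bar u]$. Graphs close to that of $\bar u$ become graphs $y=Y(z)$. The vector $QG$ becomes a function $F[Y]$ of order at most $k$, with $F[0]=0$. We keep the $k$-jet of $Y$ in a small convex neighbourhood of zero.

A prime denotes the Fr\'echet derivative, $F'[Y]h=\frac{d}{d\epsilon}F[Y+\epsilon h]\big|_{\epsilon=0}$. The symbol of an operator $\sum_{|I|\le k}a_I\partial^I$ is the matrix $\sum_{|I|=k}a_I\zeta^I$. We write $\sigma_L$, $\sigma_F$, $\sigma_G$ for the symbols of $L$, $F'$, $G'$.

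\begin{theorem}[Sufficient conditions, given the multipliers]\label{T3}
Suppose ${\bf R}\{x,u\}$ has the multipliers \eqref{mult} and a solution $\bar u$ as above. Assume that
\begin{enumerate}
\item[(a)] $\tilde Lv=0$ is locally solvable: each $k$-jet that satisfies these equations at a point is the $k$-jet of a local solution;
\item[(b)] ${\bf R}\{x,u\}$ has a non-characteristic direction: at the jet of $\bar u$ at $x_0$, the matrix $\sigma_G(\xi)$ has rank $m$ for some $\xi$.
\end{enumerate}
Then there is a function $W(x,u)$ such that $z=X(x,u)$, $w=W(x,u)$ is an invertible point transformation near $(x_0,\bar u(x_0))$ and $QG=LW$.
\end{theorem}

\begin{proof}
\emph{Factorization.} Let $\tilde Lv=0$. By \eqref{div}, $v\cdot F[Y]$ is a divergence in $z$, so its integral does not change when $Y$ is varied on a small compact set. Thus $\int v\cdot F'[Y]h\,dz=0$ for all $h$ with small compact support, that is, $F'[Y]^*v=0$.

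At a given point, $F'[Y]^*V$ and $\tilde LV$ are linear functions of the $k$-jet of $V$. By (a), the first vanishes whenever the second does. Hence at each point there is an $m\times m$ matrix $B$ with $F'[Y]^*V=B^T\tilde LV$ for all $V$. The terms of order $k$ give
\begin{equation}\label{sym}
\sigma_F(\zeta)=\sigma_L(\zeta)\,B .
\end{equation}
Since $G[\bar u]=0$, the operator $F'[0]$ is $QG'[\bar u]$ written in the variables $z$. So by (b) there is a $\zeta_0$ for which $\sigma_F(\zeta_0)$ has rank $m$ at the base jet, and therefore nearby. By \eqref{sym}, $B$ is invertible and $\sigma_L(\zeta_0)$ has rank $m$. A left inverse of $\sigma_L(\zeta_0)$ then expresses $B$ as a smooth function $B[Y]$ of the $k$-jet of $Y$. Taking adjoints, we obtain
\begin{equation}\label{fac}
F'[Y]\,h=L\bigl(B[Y]\,h\bigr).
\end{equation}

\emph{Integration.} Put $W[Y]=\int_0^1B[sY]\,Y\,ds$. Then
\begin{equation}\label{int}
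F[Y]=\int_0^1F'[sY]\,Y\,ds=L\,W[Y].
\end{equation}

\emph{Cancellation.} Differentiate \eqref{int} and compare with \eqref{fac}. This gives $L\circ P=0$ for the operator $P=W'[Y]-B[Y]$. If $P$ were nonzero, its leading symbol $\rho$ would be nonzero and satisfy $\sigma_L(\zeta)\rho(\zeta)=0$. But $\sigma_L(\zeta)$ is injective for $\zeta$ near $\zeta_0$, so the polynomial $\rho$ would vanish identically. Hence $W'[Y]=B[Y]$.

The right side involves no differentiation of $h$. So $W$ is a function of $(z,y)$ only, and $\partial W/\partial y=B$ is invertible. By the inverse function theorem, $(x,u)\mapsto(z,y)\mapsto(z,W)$ is an invertible point transformation, and \eqref{int} is the identity $QG=LW$.
\end{proof}

The conservation law identity \eqref{aug} of the augmented system is now a consequence, by \eqref{lag} and \eqref{div}.

Hypothesis (a) is usually immediate. It holds whenever $L$ has analytic coefficients and $\sigma_L(\zeta)$ has rank $m$ for some $\zeta$. To see this, arrange that $\zeta=dz_1$ and solve $\tilde Lv=0$ for the derivatives $\partial_{z_1}^k$ of $m$ components of $v$. Take the remaining components and the Cauchy data from the Taylor polynomial of the given jet, and apply the Cauchy--Kovalevskaya theorem.

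For systems that violate (a) or (b), the integration step alone gives an exact criterion. It is a condition on $F'[Y]^*V$, which is the left side of the multiplier determining equations in the coordinates \eqref{coord}.

\begin{theorem}[Necessary and sufficient conditions in general]\label{T4}
Let $m$, $M$ and $\tilde L$ be arbitrary, and let $\bar u$ be a solution as above. There is an invertible point transformation $(X,W)$ with $QG=LW$ if and only if
\[
F'[Y]^*V=B(z,Y)^T\,\tilde LV\quad\text{for all }Y,V,
\]
for some smooth invertible matrix $B(z,y)$.
\end{theorem}

\begin{proof}
If $F=LW$, take $B=\partial W/\partial y$. Conversely, the condition is \eqref{fac}, so \eqref{int} holds with $W=\int_0^1B(z,sy)\,y\,ds$. This is a function of $(z,y)$ with $\partial W/\partial y=B$ on $y=0$.
\end{proof}

\subsection{Computational Steps}

\textbf{Step 1:} Find multipliers of the form \eqref{mult}, as in \cite{ABW}, and read off $X$, $Q$ and $\tilde L$. Check (a) and (b).

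\textbf{Step 2:} Complete $z=X$ to coordinates $(z,y)$ in any convenient way, and write $F=QG$ in them. Since $F=LW$, the leading coefficients satisfy
\begin{equation}\label{quad}
\sigma_L(\zeta)\,\frac{\partial W}{\partial y}=\sigma_F(\zeta).
\end{equation}
Solve this algebraic system at one non-characteristic $\zeta$ and integrate with respect to $y$. Theorem~\ref{T3} guarantees that the integration is possible. The additive function of $z$ is chosen so that $LW=0$ along one solution, for instance by making $W$ vanish there.

The same proof covers contact transformations. Let $m=1$ and $k\ge2$, and assume that $X(x,u,\partial_xu)$ is the independent variable part of some contact transformation $(z,y,\partial_zy)$. Subtract from $y$ its value on $\bar u$, regarded as a function of $z$, and use this transformation in place of \eqref{coord}. It preserves $k$-jets and multiplies infinitesimal variations by a nonzero factor, so $F$ has order at most $k$ and inherits (b). The proof gives $W(z,y)$, and the composite mapping is a linearizing contact transformation. The proof of Theorem~\ref{T1} is unchanged.

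\section{Examples}

The first three examples and their multipliers are those of \cite{ABW}. In each, $\tilde L$ is analytic and $\sigma_L$ is invertible in the first coordinate direction, so (a) holds.

\subsection{Linearization of Burgers' Equation}

Here $G^1=u^2_x-2u^1$, $G^2=u^2_t-2u^1_x+(u^1)^2$ and $X=(x,t)$. With $E=e^{-u^2/4}$, the multipliers give
\[
F=E\,\bigl(\tfrac12u^1G^1+G^2,\ G^1\bigr),\qquad
\tilde Lv=(v^1_x-v^2,\ v^1_t+v^2_x).
\]
Take $y=u$ and $\zeta=dx$. Then $\sigma_L=-I$, and \eqref{quad} reads
\[
dW^1=2E\,du^1-\tfrac12u^1E\,du^2,\qquad dW^2=-E\,du^2 .
\]
Hence $W=(2u^1E,\,4E)$. The target is $w^1+w^2_x=0$, $w^1_x+w^2_t=0$, and $u^1=-2w^2_x/w^2$ is the Hopf--Cole transformation.

\subsection{Linearization of a Nonlinear Telegraph System}

Here $G^1=u^2_t-u^1_x$ and $G^2=u^1_t+u^1(u^1-1)-(u^1)^2u^2_x$, with $u^1>0$. The multipliers are $(v^1,v^2/u^1)$, where
\[
(X,T)=(x-u^2,\ t-\log u^1),\qquad \tilde Lv=(v^1_X-v^2_T+v^2,\ v^2_X-v^1_T).
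\]
With $y=(x,t)$ one finds $F=(x_T-e^{t-T}t_X,\ e^{t-T}t_T-x_X)$. For $\zeta=dX$ we have $\sigma_L=-I$, so at fixed $(X,T)$ equation \eqref{quad} gives $dW^1=e^{t-T}dt$ and $dW^2=dx$. Hence $W=(u^1,x)$, and indeed
\[
F=(W^2_T-W^1_X,\ W^1_T+W^1-W^2_X)=LW .
\]

\subsection{Linearization of a Pipeline Flow Equation}

Here $G=u_tu_{xx}+u_x^{\,p}$, with $u_x>0$ and $u_{xx}\ne0$. The multipliers are $v(X,T)$, where $(X,T)=(u_x,t)$ and $v_T+(X^pv)_{XX}=0$. Thus $Q=1/J=1/u_{xx}$. The Legendre transformation $y=xu_x-u$ completes $(X,T)$ to a contact transformation and gives $F=X^pY_{XX}-Y_T$. So $\partial W/\partial y=1$ and $w=xu_x-u$.

\subsection{Systems for Which the Conclusion Fails}

In each case $X=(x,t)$ and $Q=I$, and \eqref{mult} is an infinite-dimensional family of multipliers. So all hypotheses printed in \cite[Theorem 3.2]{ABW} are met.

\emph{Without local solvability.} Take
\[
G=\bigl(u^1_t-u^1_{xx},\ u^2_t-u^2_{xx}-(u^2)^2\bigr),\qquad
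\tilde Lv=(-v^1_t-v^1_{xx},\ v^2).
\]
Condition (b) holds and $u=0$ is a solution. The asserted target is $w^1_t=w^1_{xx}$, $w^2=0$, and the graphs of its solutions all lie in one hypersurface. The given system has a solution through every point of $(x,t,u)$-space. Hence no invertible point transformation relates the two.

\emph{Without a non-characteristic direction.} Take $m=2$, $M=1$ and
\[
G=D_x\Delta,\qquad \Delta=u^1_xu^2_t-u^1_tu^2_x,\qquad \tilde Lv=(v_{xx},\ v_{xt}).
\]
Condition (a) holds and $u=0$ is a solution. Each $v=cx+f(t)$ is a multiplier, because $\Delta$ is a divergence. The coefficient of $u^1_{xx}$ in $G$ is $u^2_t$, whereas in $LW=D_x^2W^1+D_xD_tW^2$ it depends only on $(x,t,u)$. So $W$ does not exist.

Even when $W$ exists, the mapping need not be invertible. Let $W=(\theta,\theta^2)$ with $\theta=u^1+u^2$, and let $G=LW$ with $L=\partial_t-\partial_x^2$. Then (a) and \eqref{aug} hold, but $(X,W)$ is nowhere invertible. This is the exceptional case of Theorem~\ref{T2}.

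\emph{Without a solution.} Take $G=(e^uu_x-t,\ e^uu_t)$ and $\tilde Lv=-v^1_x-v^2_t$. Condition (a) holds and $\sigma_G$ has rank $m=1$. But $G=LW=(D_xW,D_tW)$ is impossible, since $D_tG^1-D_xG^2=-1$.

\section{Concluding Remarks}

The criterion rests on one observation. A linear operator of order $k$ that annihilates all solutions of a locally solvable linear system of order $k$ is a matrix multiple of that system. Applied to the adjoint Fr\'echet derivative, this produces the Jacobian matrix $\partial W/\partial y$ of the mapping. The integral in \eqref{int} is the usual homotopy of the variational calculus \cite[Chapter 5]{O}, and the passage to $X$ as independent variables is also used in \cite[Section 4]{HK}. We have not found the proof of Theorem~\ref{T3}, or the recipe \eqref{quad}, in the literature.

Condition (b) forces $M\ge m$. For underdetermined systems the multipliers alone do not suffice, as section~4.4 shows, and one must use Theorem~\ref{T2} or Theorem~\ref{T4}. In the contact case we assumed that $X$ is part of some contact transformation. This is necessary for the conclusion, and we have not decided whether it follows from the other hypotheses.

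\end{document}
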